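\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{A reciprocity proof of cloaking via anomalous localized resonance
for doubly complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.-M. Nguyen's theorem that, for doubly
complementary media in the quasistatic regime, cloaking via anomalous
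localized resonance (CALR) is equivalent to the blow up of the power.
Earlier proofs reflect the resonant field twice and remove its singular
part. We only test its equation against one solution of the lossless
problem, obtained by composing the solution of an ordinary elliptic equation
with a folding map. The tools are Piola's identity and the Lax--Milgram
lemma. The proof gives strong convergence, with a rate, for bounded
measurable coefficients in every dimension $d\ge2$. We also give
self-contained proofs of the two companion theorems, which say that the power
blows up for sources near the shell and stays bounded for sources far from it.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of negative index materials goes back to Veselago
\cite{Veselago}. Nicorovici, McPhedran, and Milton \cite{NMM} found that a
circular shell of permittivity close to $-1$ can produce a localized
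resonance: as the loss tends to $0$, the field diverges in one region and
converges in another. Milton and Nicorovici \cite{MN} then showed that this
effect hides a dipole placed near the shell. The dissipated power blows up,
and the dipole, rescaled so that the power stays finite, disappears for a
distant observer. This is cloaking via anomalous localized resonance (CALR).
More general sources and geometries were studied by Ammari et al.\
\cite{ACKLM} through spectral theory and by Kohn et al.\ \cite{KLSW} through
variational principles; see \cite{Review} for a history.

\medskip
In \cite{Ng-CALR}, Nguyen introduced doubly complementary media and proved
three properties for them:
\begin{enumerate}
\item[P1)] CALR is equivalent to the blow up of the power.
\item[P2)] Sources near the shell make the power blow up.
\item[P3)] Sources far from the shell do not.
\end{enumerate}
The central result is P1). Its proof in \cite{Ng-CALR} develops a separation
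of variables for a general shell in order to locate and remove the singular
part of the field. The simplest proof known to us is in the later paper
\cite{Ng-finite} on the finite frequency regime, where the key construction
is credited to a remark of Sandier; see also \cite{Ng-survey,Ng-Maxwell}.
There the field is reflected twice, the difference of the two reflections is
subtracted in an annulus, and three pieces are glued together. The equation
of the glued function is then derived from the transmission conditions on two
spheres.

In this paper we show that P1) needs no removal of singularities, because it
follows by reciprocity from the case of a distant source, where there is no
resonance. The resulting estimate also gives P3). For completeness we prove
P2) as well.

\medskip
Here is the setting. Let $d\ge2$, let $\Omega\subset\mR^d$ be smooth, bounded,
and open, and let $0<r_1<r_2$ with $B_{r_2}\subset\subset\Omega$. Write
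$S=B_{r_2}\setminus\bar B_{r_1}$ for the shell and, for $0\le\delta<1$, put
\[
s_\delta=-1+i\delta\ \text{ in }S,\qquad s_\delta=1\ \text{ in }\Omega\setminus S.
\]
Let $A$ be a real, symmetric, bounded, measurable, and uniformly elliptic
matrix-valued function on $\Omega$. Throughout the paper,
\[
f\in L^2(\Omega)\quad\text{and}\quad f=0\ \text{ in }B_{r_2}.
\]
For $\delta>0$, the two values of $s_\delta$ lie in an open half-plane bounded
by a line through $0$. By the Lax--Milgram lemma there is thus a unique
$u_\delta\in H^1_0(\Omega)$ with
\begin{equation}\label{eq-ud}
\dive(s_\delta A\nabla u_\delta)=f\ \text{ in }\Omega .
\end{equation}
Its power is
\[
E_\delta=\delta\|\nabla u_\delta\|_{L^2(S)}^2 .
\]
When $E_\delta>0$, the normalized field is $v_\delta=c_\delta u_\delta$, where,
as in \cite{Ng-CALR}, $c_\delta>0$ is fixed by
\begin{equation}\label{normalization}
\delta^{1/2}\|\nabla v_\delta\|_{L^2(S)}^2=1 .
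\end{equation}
The dot product on $\mathbb C^d$ is bilinear, and constants $C$ never depend
on $\delta$. As in \cite{Ng-CALR}, diffeomorphisms are $C^1$, together with
their inverses, up to the bounding spheres. For a diffeomorphism $T$ we set
\[
(T_*A)\circ T=\frac{DT\,A\,DT^{T}}{|\det DT|}.
\]
The next two definitions are from \cite{Ng-Comp,Ng-CALR}.

\begin{definition}\label{def-RC}
Let $r_2<r_3$ and $B_{r_3}\subset\subset\Omega$. The media $A$ in
$B_{r_3}\setminus B_{r_2}$ and $-A$ in $B_{r_2}\setminus B_{r_1}$ are
\emph{reflecting complementary} if there are points $x_1\in B_{r_1}$,
$x_2\in B_{r_3}$ and diffeomorphisms
\[
F:\bar B_{r_2}\setminus\{x_1\}\to\mR^d\setminus B_{r_2},\qquad
G:\mR^d\setminus B_{r_3}\to\bar B_{r_3}\setminus\{x_2\}
\]
with the following properties:
\begin{enumerate}
\item $F(x)=x$ on $\partial B_{r_2}$ and $G(x)=x$ on $\partial B_{r_3}$;
\item $F$ maps $S$ onto $B_{r_3}\setminus\bar B_{r_2}$, and $F_*A=A$ in
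$B_{r_3}\setminus\bar B_{r_2}$;
\item $G\circ F$, extended by $x_1\mapsto x_2$, is a diffeomorphism of
$\bar B_{r_1}$ onto $\bar B_{r_3}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def-DC}
The medium $s_0A$ is \emph{doubly complementary} if Definition~\ref{def-RC}
holds for some $r_3$, $F$, $G$ and, moreover, $G_*F_*A=A$ in
$B_{r_3}\setminus B_{r_2}$.
\end{definition}

For such a medium, put
\[
\hat A=A\ \text{ in }\Omega\setminus B_{r_3},\qquad
\hat A=G_*F_*A\ \text{ in }B_{r_3}.
\]
This matrix is symmetric, bounded, and uniformly elliptic, and it equals $A$
in all of $\Omega\setminus B_{r_2}$. Let $u\in H^1_0(\Omega)$ be the solution of
\begin{equation}\label{eq-u}
\dive(\hat A\nabla u)=f\ \text{ in }\Omega .
\end{equation}
Our main purpose is to prove the following form of P1).

\begin{theorem}\label{thm1}
Let $s_0A$ be doubly complementary and let $\delta_n\to0$.
\begin{itemize}
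\item[i)] If $E_{\delta_n}\to+\infty$, then $v_{\delta_n}\to0$ in
$H^1(\Omega\setminus B_{r_3})$.
\item[ii)] If $(E_{\delta_n})$ is bounded, then $u_{\delta_n}\to u$ in
$H^1(\Omega\setminus B_{r_3})$.
\end{itemize}
\end{theorem}

Thus the source is cloaked in case i) and is not cloaked in case ii).
Theorem~\ref{thm1} contains \cite[Theorem 1.1]{Ng-CALR}, where $d=2,3$, the
matrix $A$ is of class $C^3$ in $\bar B_{r_3}\setminus B_{r_2}$, and the
convergence is weak.

\medskip
Properties P2) and P3) are expressed through the Cauchy problem
\begin{equation}\label{Cauchy}\tag{$\mathrm C_r$}
w\in H^1(B_r\setminus B_{r_2}),\quad
\dive(A\nabla w)=f\ \text{ in }B_r\setminus\bar B_{r_2},\quad
w=A\nabla w\cdot\eta=0\ \text{ on }\partial B_{r_2},
\end{equation}
where $\eta$ is the unit normal. In weak form, $w$ has zero trace on
$\partial B_{r_2}$ and $\int A\nabla w\cdot\nabla\varphi=-\int f\varphi$ for
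all $\varphi\in H^1(B_r\setminus B_{r_2})$ vanishing on $\partial B_r$. The
next two results contain \cite[Theorems 1.2 and 1.3]{Ng-CALR}.

\begin{theorem}\label{thm2}
Let $r_1\le\hat r_1<r_2<\hat r_3$. Suppose that $A$ in
$B_{\hat r_3}\setminus B_{r_2}$ and $-A$ in $B_{r_2}\setminus B_{\hat r_1}$
are reflecting complementary, and that $A$ is Lipschitz in
$B_{\hat r_3}\setminus B_{r_2}$. There is $r_*\in(r_2,\hat r_3)$, independent
of $f$, such that
\[
\limsup_{\delta\to0}E_\delta=+\infty
\]
whenever $(\mathrm C_{r_*})$ has no solution. If $A=I$ in
$B_{\hat r_3}\setminus B_{r_2}$, every $r_*\in(r_2,\sqrt{r_2\hat r_3})$ has
this property.
\end{theorem}

\begin{theorem}\label{thm3}
Let $s_0A$ be doubly complementary.
\begin{itemize}
\item[i)] If $f=0$ in $B_{r_3}$, then
$\|u_\delta\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}$.
\item[ii)] Let $A$ be Lipschitz in $B_{r_3}\setminus B_{r_2}$. There is
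$r^*\in(r_2,r_3)$, independent of $f$, such that
\[
\lim_{\delta\to0}\delta^{1/2}\|u_\delta\|_{H^1(\Omega)}=0
\]
whenever $(\mathrm C_{r_0})$ has a solution for some $r_0>r^*$. If $A=I$ in
$B_{r_3}\setminus B_{r_2}$, one can take $r^*=\sqrt{r_2r_3}$.
\end{itemize}
\end{theorem}

The idea behind Theorem~\ref{thm1} is the following. Equation \eqref{eq-ud} is
symmetric, so the field of $f$ at a distant observer can be computed by placing
a source at the observer instead. Such a source excites no resonance. Its
lossless field is $z\circ\Phi$, where $z$ solves an equation with coefficient
$\hat A$ and $\Phi$ folds $\Omega$ onto itself. Using $z\circ\Phi$ as a test
function in \eqref{eq-ud} gives the theorem. The field $u_\delta$ is never
reflected or decomposed, and no transmission condition has to be checked. The
whole proof is Section~\ref{sect-thm1}.

Several ingredients are known. Folding maps were used to describe negative
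index media by Leonhardt and Philbin \cite{LP} and by Milton et al.\
\cite{Folded}. The lossless field $z\circ\Phi$ was constructed, layer by layer,
in \cite{Ng-Comp} and \cite[Lemma 3.2]{Ng-CALR} to treat distant sources. Our
contribution is to use it as a test function for an arbitrary source. This is
dual to the argument of \cite{Ng-finite}, from which estimate \eqref{key} below
can also be extracted; the gain is that the construction made there becomes
unnecessary.

The proof of Theorem~\ref{thm2} (Section~\ref{sect-thm2}) keeps the dyadic
argument of \cite[Lemma 2.4]{Ng-CALR}. We apply it to a function with zero
Neumann data, for which the required three spheres inequality has a short proof
by the classical frequency function method \cite{GL}. Theorem~\ref{thm3}
(Section~\ref{sect-thm3}) follows from \eqref{key}, the same inequality, and
the energy identity. Combining the last two is an idea from
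\cite{Ng-Cloaking}; here it replaces the auxiliary series used in
\cite{Ng-CALR,Ng-finite}. No result of these papers is assumed.

\section{The power and CALR. Proof of Theorem~\ref{thm1}}\label{sect-thm1}

We prove a quantitative statement.

\begin{proposition}\label{pro-key}
Let $s_0A$ be doubly complementary. Then, with $C$ independent of $f$ and
$\delta$,
\begin{equation}\label{key}
\|u_\delta-u\|_{H^1(\Omega\setminus B_{r_3})}\le C\delta\|\nabla u_\delta\|_{L^2(S)} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The right-hand side of \eqref{key} equals $C(\delta E_\delta)^{1/2}$, which
gives ii). For i), multiply \eqref{key} by
$c_\delta=\delta^{1/4}E_\delta^{-1/2}$ to obtain
\[
\|v_\delta\|_{H^1(\Omega\setminus B_{r_3})}
\le\delta^{1/4}E_\delta^{-1/2}\|u\|_{H^1(\Omega)}+C\delta^{3/4}.\qedhere
\]
\end{proof}

\begin{remark}
If $v_\delta$ is normalized to have power $1$ instead of by
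\eqref{normalization}, the last bound becomes
$E_\delta^{-1/2}\|u\|_{H^1(\Omega)}+C\delta^{1/2}$, and i) still holds.
\end{remark}

\subsection{The folding map}

Define $\Phi:\Omega\to\Omega$ by
\[
\Phi(x)=x\ \text{ in }\Omega\setminus B_{r_2},\qquad
\Phi=F\ \text{ in }S,\qquad
\Phi=G\circ F\ \text{ in }\bar B_{r_1}.
\]
By Definition~\ref{def-RC}, $\Phi$ is continuous and is a diffeomorphism on
each of the three pieces. Hence $\Phi$ is Lipschitz, and composition with
$\Phi$ is bounded on $L^2(\Omega)$. By the density of $C_c^\infty(\Omega)$, it
is also bounded on $H^1_0(\Omega)$, with
$\nabla(z\circ\Phi)=D\Phi^T(\nabla z)\circ\Phi$.

Each of $F$ and $G$ fixes a sphere pointwise and exchanges its two sides, so it
reverses orientation. Thus $\det D\Phi$ has the sign of $s_0$. Double
complementarity says that $\Phi_*A=\hat A$ on each piece. With
$\adj M=(\det M)M^{-1}$, these two facts combine into one identity:
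\begin{equation}\label{fold}
\adj(D\Phi)\,(\hat A\circ\Phi)=s_0A\,D\Phi^T\quad\text{a.e. in }\Omega .
\end{equation}
So $s_0A$ is obtained from $\hat A$ by the change of variables $\Phi$. The next
lemma says that solutions transform in the usual way, although $\Phi$ is not
injective.

\begin{lemma}\label{lem-fold}
Let $g\in L^2(\Omega)^d$ vanish in $B_{r_3}$, and let $z\in H^1_0(\Omega)$
satisfy $\dive(\hat A\nabla z-g)=0$ in $\Omega$. Then $Z=z\circ\Phi$ satisfies
$\dive(s_0A\nabla Z-g)=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $J=\hat A\nabla z-g$. Since $\Phi$ maps $B_{r_2}$ into $\bar B_{r_3}$ and
is the identity elsewhere, \eqref{fold} gives
\[
s_0A\nabla Z-g=\adj(D\Phi)\,J\circ\Phi .
\]
Piola's identity \cite[Section 8.1.4]{Evans} states that the columns of
$\adj(D\Psi)$ are divergence free for every smooth map $\Psi$. By the chain
rule, for every smooth vector field $K$,
\[
\dive\big(\adj(D\Psi)\,K\circ\Psi\big)=\det D\Psi\;(\dive K)\circ\Psi .
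\]
Fix $\varphi\in C_c^\infty(\Omega)$ and take for $\Psi$ and $K$ mollifications
of $\Phi$ and $J$. Then $\dive K=0$ near the compact set
$\Phi(\operatorname{supp}\varphi)$, so
$\int\adj(D\Psi)\,K\circ\Psi\cdot\nabla\varphi=0$. First let $\Psi\to\Phi$
uniformly on $\operatorname{supp}\varphi$, with $D\Psi\to D\Phi$ boundedly and
a.e. Then let $K\to J$ in $L^2$. We obtain
$\int\adj(D\Phi)\,J\circ\Phi\cdot\nabla\varphi=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro-key}}

Let $g$ be the complex conjugate of $\nabla(u_\delta-u)$ in
$\Omega\setminus B_{r_3}$, and let $g=0$ in $B_{r_3}$. Let
$z\in H^1_0(\Omega)$ solve $\dive(\hat A\nabla z-g)=0$, and put $Z=z\circ\Phi$.
Then $\|\nabla Z\|_{L^2}\le C\|\nabla z\|_{L^2}\le C\|g\|_{L^2}$. The equations
of $z$ and $u$, and those of $Z$ (Lemma~\ref{lem-fold}) and $u_\delta$, give
\begin{align*}
\int_\Omega g\cdot\nabla u&=\int_\Omega\hat A\nabla z\cdot\nabla u=-\int_\Omega fz,\\
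\int_\Omega g\cdot\nabla u_\delta&=\int_\Omega s_0A\nabla Z\cdot\nabla u_\delta
=-\int_\Omega fZ-i\delta\int_SA\nabla Z\cdot\nabla u_\delta .
\end{align*}
We have $fZ=fz$, because $f=0$ in $B_{r_2}$ and $Z=z$ outside $B_{r_2}$.
Subtracting,
\[
\|g\|_{L^2}^2=-i\delta\int_SA\nabla Z\cdot\nabla u_\delta
\le C\delta\|g\|_{L^2}\|\nabla u_\delta\|_{L^2(S)} .
\]
Since $u_\delta-u=0$ on $\partial\Omega$, Poincar\'e's inequality in
$\Omega\setminus B_{r_3}$ yields \eqref{key}. \qed

\section{Sources near the shell. Proof of Theorem~\ref{thm2}}\label{sect-thm2}

The first subsection collects the estimates needed for Theorems~\ref{thm2}
and~\ref{thm3}. The second one proves Theorem~\ref{thm2}.

\subsection{Preliminaries}

Test \eqref{eq-ud} with $\bar u_\delta$. The real and imaginary parts give,
respectively,
\begin{equation}\label{energy}
\|u_\delta\|_{H^1(\Omega)}\le C\big(\|\nabla u_\delta\|_{L^2(S)}+\|f\|_{L^2}\big)
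\quad\text{and}\quad
E_\delta\le C\Big|\operatorname{Im}\int_\Omega f\bar u_\delta\Big| .
\end{equation}
We also need a three spheres inequality for solutions with zero Neumann data.

\begin{lemma}\label{lem-3S}
Let $a,b>0$ be distinct, in either order, and let $r$ lie strictly between
them. Let $R$ be the open annulus between the radii $a$ and $b$, and $R_r$ the
one between $a$ and $r$. Let $A$ be real, symmetric, uniformly elliptic, and
Lipschitz in $R$. There are $\theta\in(0,1)$ and $C>0$ such that
\begin{equation}\label{3S}
\|h\|_{H^1(R_r)}\le C\|h\|_{L^2(\partial B_a)}^{\theta}\|h\|_{H^1(R)}^{1-\theta}
\end{equation}
for every $h\in H^1(R)$ satisfying
\begin{equation}\label{Neumann}
\int_RA\nabla h\cdot\nabla\varphi=0\quad
\text{for all $\varphi\in H^1(R)$ vanishing on $\partial B_b$.}
\end{equation}
One can take $\theta>1/2$ for all $r$ close enough to $a$. If $A=I$, one can
take $\theta>1/2$ for all $r$ strictly between $a$ and $\sqrt{ab}$.
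\end{lemma}

\begin{proof}
We may assume that $h$ is real. Let $T=|b-a|$. For $0\le t\le T$, let
$\Gamma_t\subset\bar R$ be the sphere at distance $t$ from $\partial B_a$, and
let $R^t$ be the region between $\Gamma_0$ and $\Gamma_t$. Let $\nu=\pm x/|x|$
point in the direction of increasing $t$, and set
\[
\mu=A\nu\cdot\nu,\qquad\beta=A\nu/\mu,\qquad
\cH(t)=\int_{\Gamma_t}\mu h^2,\qquad
\cD(t)=\int_{R^t}A\nabla h\cdot\nabla h .
\]

\noindent\underline{Step 1:} There is a continuous function $\alpha$,
strictly decreasing from $\alpha(0)=1$ to $\alpha(T)=0$ and independent of $h$,
such that
\begin{equation}\label{convex}
\cH(t)\le C\,\cH(0)^{\alpha(t)}\cH(T)^{1-\alpha(t)}\qquad(0<t<T).
\end{equation}

By \eqref{Neumann}, $\dive(A\nabla h)=0$ in $R$ and $A\nabla h\cdot\nu=0$ on
$\Gamma_0$. Weak solutions of such a Neumann problem with Lipschitz
coefficients are $H^2$ up to the smooth boundary \cite[Section 2.2.2]{Grisvard},
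so $h\in H^2(R^t)$ for $t<T$. Green's formula gives
$\cD(t)=\int_{\Gamma_t}\mu h\,\beta\cdot\nabla h$. Differentiating
$\cH(t)-\cH(0)=\int_{R^t}\dive(h^2A\nu)$, we get
\begin{equation}\label{Hprime}
\cH'=2\cD+O(\cH)\quad\text{a.e.}
\end{equation}
Next we use Rellich's identity, in which the second derivatives of $h$ cancel:
\[
\dive\big((A\nabla h\cdot\nabla h)\,\beta-2(\beta\cdot\nabla h)\,A\nabla h\big)
=O(|\nabla h|^2).
\]
Integrate it over $R^t$. Since $\beta\cdot\nu=1$, and $\beta\cdot\nabla h=0$ on
$\Gamma_0$, we find for a.e.\ $t$
\begin{equation}\label{Dprime}
\cD'(t)=2\int_{\Gamma_t}\mu(\beta\cdot\nabla h)^2
+\int_{\Gamma_0}A\nabla h\cdot\nabla h+O(\cD(t)).
\end{equation}
For $\eps>0$ let $\cH_\eps=\cH+\eps$ and $\cN=\cD/\cH_\eps$. The integral over
$\Gamma_0$ in \eqref{Dprime} is nonnegative, so the Cauchy--Schwarz inequality
gives $\cD'\ge2\cD^2/\cH_\eps-C\cD$. Together with \eqref{Hprime}, this yields
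\[
\cN'\ge-c\,\cN\qquad\text{and}\qquad(\ln\cH_\eps)'=2\cN+O(1),
\]
with constants independent of $h$ and $\eps$. Thus $e^{ct}\cN(t)$ is
nondecreasing and, with $k=e^{cT}$,
\[
\ln\frac{\cH_\eps(t)}{\cH_\eps(0)}\le2kt\,\cN(t)+C,\qquad
\ln\frac{\cH_\eps(T)}{\cH_\eps(t)}\ge\frac{2(T-t)}{k}\,\cN(t)-C .
\]
Eliminating $\cN(t)$ and letting $\eps\to0$, we obtain \eqref{convex} with
$\alpha(t)=(T-t)/(T-t+k^2t)$.

If $A=I$, a better exponent is available. The Neumann condition gives
\[
h(\rho\sigma)=Y_0+\sum_{\ell\ge1}
\Big((\ell+d-2)(\rho/a)^\ell+\ell\,(\rho/a)^{-\ell-d+2}\Big)Y_\ell(\sigma),
\qquad|\sigma|=1,
\]
where $Y_\ell$ is a spherical harmonic of degree $\ell$. Hence
$\int_{\partial B_\rho}h^2$ is a sum of powers of $\rho$ with nonnegative
coefficients. By H\"older's inequality, \eqref{convex} holds with
$\alpha(t)=\ln(b/\rho)/\ln(b/a)$, where $\rho$ is the radius of $\Gamma_t$.
This exponent exceeds $1/2$ when $\rho$ is strictly between $a$ and $\sqrt{ab}$.

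\medskip
\noindent\underline{Step 2:} Proof of \eqref{3S}. Let $t=|r-a|$ and $t<t'<T$.
In \eqref{Neumann} take $\varphi=\chi^2h$, where the cut-off $\chi$ equals $1$
in $R^t$ and $0$ in $R\setminus R^{t'}$. This gives the first inequality in
\[
\|h\|_{H^1(R^t)}^2\le C\|h\|_{L^2(R^{t'})}^2\le C\sup_{s<t'}\cH(s)
\le C\,\cH(0)^{\alpha(t')}\|h\|_{H^1(R)}^{2-2\alpha(t')} .
\]
The last one follows from \eqref{convex}, since $\alpha$ decreases and
$\cH(0)+\cH(T)\le C\|h\|_{H^1(R)}^2$. So \eqref{3S} holds with
$\theta=\alpha(t')$. If $\alpha(t)>1/2$, then $\theta>1/2$ for $t'$ close to $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Apply Lemma~\ref{lem-3S} with $a=r_2$ and $b=\hat r_3$, and let $r_*$ be any
radius for which $\theta>1/2$. Suppose that $E_\delta$ stays bounded as
$\delta\to0$. We construct a solution of $(\mathrm C_{r_*})$.

By \eqref{energy}, $\|u_\delta\|_{H^1(\Omega)}\le C\delta^{-1/2}$ for small
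$\delta$. Set
\[
w_\delta=u_\delta-(1-i\delta)\,u_\delta\circ F^{-1}
\quad\text{in }R=B_{\hat r_3}\setminus\bar B_{r_2}.
\]
Since $w_\delta=i\delta u_\delta$ on $\partial B_{r_2}$,
\begin{equation}\label{w-bounds}
\|w_\delta\|_{L^2(\partial B_{r_2})}\le C\delta^{1/2},\qquad
\|w_\delta\|_{H^1(R)}\le C\delta^{-1/2}.
\end{equation}
Let $\varphi\in H^1(R)$ vanish on $\partial B_{\hat r_3}$. Test \eqref{eq-ud}
with the function equal to $\varphi$ in $R$, to $\varphi\circ F$ in
$B_{r_2}\setminus B_{\hat r_1}$, and to $0$ elsewhere. As $F_*A=A$ in $R$, a
change of variables gives
\begin{equation}\label{w-eq}
\int_RA\nabla w_\delta\cdot\nabla\varphi=-\int_Rf\varphi .
\end{equation}
Therefore $h_n=w_{2^{-n-1}}-w_{2^{-n}}$ satisfies \eqref{Neumann}. By
\eqref{3S} and \eqref{w-bounds}, for large $n$,
\[
\|h_n\|_{H^1(B_{r_*}\setminus B_{r_2})}\le C\,2^{-n(\theta-1/2)} .
\]
These bounds are summable, so $(w_{2^{-n}})$ converges in
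$H^1(B_{r_*}\setminus B_{r_2})$. By \eqref{w-bounds} and \eqref{w-eq}, its
limit solves $(\mathrm C_{r_*})$. \qed

\section{Sources far from the shell. Proof of Theorem~\ref{thm3}}\label{sect-thm3}

In this section $s_0A$ is doubly complementary, and we write
\[
e=u_\delta-u,\qquad X=\|\nabla u_\delta\|_{L^2(S)},\qquad
\|f\|=\|f\|_{L^2(\Omega)} .
\]
The number $\int f\bar u=-\int\hat A\nabla u\cdot\nabla\bar u$ is real, so
\eqref{energy} gives
\begin{equation}\label{energy-e}
\|e\|_{H^1(\Omega)}\le C(X+\|f\|)\qquad\text{and}\qquad
\delta X^2\le C\Big|\int_\Omega f\bar e\Big| .
\end{equation}

\subsection{A useful lemma}

We first propagate \eqref{key} into the annulus.

\begin{lemma}\label{lem-prop}
Let $A$ be Lipschitz in $R=B_{r_3}\setminus\bar B_{r_2}$, let $r_2<\rho<r_3$,
and let $\theta$ be given by Lemma~\ref{lem-3S} for $(a,b,r)=(r_3,r_2,\rho)$.
Then
\[
\|e\|_{H^1(\Omega\setminus B_\rho)}\le C_\rho\,\delta^\theta(X+\|f\|).
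\]
\end{lemma}

\begin{proof}
Let $V$ be the space of functions in $H^1(R)$ that vanish on
$\partial B_{r_2}$, and let $p\in V$ solve
\[
\int_RA\nabla p\cdot\nabla\varphi=\int_RA\nabla e\cdot\nabla\varphi
\quad\text{for all }\varphi\in V .
\]
Each $\varphi\in V$ has an extension in $H^1_0(\Omega\setminus\bar B_{r_2})$ of
comparable norm. Since $\hat A=A$ outside $B_{r_2}$, we have
$\dive(A\nabla e)=0$ there. The right-hand side above thus equals
$-\int_{\Omega\setminus B_{r_3}}A\nabla e\cdot\nabla\varphi$, and \eqref{key}
gives $\|p\|_{H^1(R)}\le C\delta X$. The function $h=e-p$ satisfies
\eqref{Neumann}. By \eqref{key} and \eqref{energy-e},
\[
\|h\|_{L^2(\partial B_{r_3})}\le C\delta X,\qquad\|h\|_{H^1(R)}\le C(X+\|f\|).
\]
Now \eqref{3S} bounds $e=h+p$ in $B_{r_3}\setminus B_\rho$, and \eqref{key}
bounds $e$ outside $B_{r_3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

\noindent\underline{Step 1:} Proof of i). If $f=0$ in $B_{r_3}$, then
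\eqref{energy-e} and \eqref{key} give $\delta X^2\le C\delta X\|f\|$. Hence
$X\le C\|f\|$, and \eqref{energy} gives the claim.

\medskip
\noindent\underline{Step 2:} Proof of ii). Choose $r^*$ so that one can take
$\theta>1/2$ in Lemma~\ref{lem-prop} for every $\rho\in(r^*,r_3)$. If $A=I$ in
the annulus, Lemma~\ref{lem-3S} allows $r^*=\sqrt{r_2r_3}$. Let $w$ solve
$(\mathrm C_{r_0})$. Decreasing $r_0$ if necessary, fix $\rho$ with
$r^*<\rho<r_0\le r_3$.

We first reduce to the case where $f=0$ in $B_\rho$. Take
$\chi\in C_c^\infty(B_{r_0})$ equal to $1$ in $B_\rho$, and let $W$ be $\chi w$
extended by $0$. As the Cauchy data of $w$ vanish on $\partial B_{r_2}$, we
have $W\in H^1_0(\Omega)$ and, for every $\delta$,
\[
\dive(s_\delta A\nabla W)=\chi f+A\nabla\chi\cdot\nabla w+\dive(wA\nabla\chi)
\quad\text{in }\Omega .
\]
The right-hand side is in $L^2(\Omega)$, does not depend on $\delta$, and
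equals $f$ in $B_\rho$. Replacing $u_\delta$ by $u_\delta-W$ achieves the
reduction.

When $f=0$ in $B_\rho$, \eqref{energy-e} and Lemma~\ref{lem-prop} give
\[
\delta X^2\le C\delta^\theta\|f\|(X+\|f\|),
\]
so $X\le C\delta^{\theta-1}\|f\|$. By \eqref{energy},
$\delta^{1/2}\|u_\delta\|_{H^1(\Omega)}\le C\delta^{\theta-1/2}\|f\|$, which
tends to $0$. \qed

\begin{remark}
If $A$ is Lipschitz in $B_{r_3}\setminus B_{r_2}$, the assumption on the power
in Theorem~\ref{thm1} ii) can be dropped. Indeed, splitting the integral in
\eqref{energy-e} at $\partial B_\rho$ and using Lemma~\ref{lem-prop}, we get
\[
\delta X^2\le\big(C\|f\|_{L^2(B_\rho)}+C_\rho\delta^\theta\|f\|\big)(X+\|f\|),
\]
with $C$ independent of $\rho$. Hence
$\limsup_{\delta\to0}\delta X\le C\|f\|_{L^2(B_\rho)}$, which tends to $0$ as
$\rho\to r_2$. By \eqref{key}, $u_\delta\to u$ in
$H^1(\Omega\setminus B_{r_3})$ for every $f$. This is the quasistatic
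counterpart of \cite[Theorem 1.1]{Ng-finite}.
\end{remark}

\end{document}
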